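\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{{$\diamond$ }}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bT}{{\bf T}}

\begin{document}

\title{A theorem on the equality of blocks for different primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\bigskip

Let $p$ and $q$ be different primes and let $G$ be a finite group. Each of the two primes divides the set $\Irr(G)$ of irreducible complex characters into blocks. We call a subset of $\Irr(G)$ a {\it common block} if it is both a $p$-block and a $q$-block. A character of defect zero for both primes forms a common block on its own, and such common blocks are called {\it trivial}. Navarro and Willems \cite{NW} conjectured that there are no others, and proved this for solvable groups.

For the symmetric groups this is a question about cores of partitions. It led to the comparison of $s$-cores and $t$-cores in \cite{OS}, \cite{BO} and \cite{O1}. Olsson and Stanton \cite{OS} proved the conjecture for the symmetric groups, and Bessenrodt and Olsson \cite{BO} proved it for the spin blocks of their double covers. Bessenrodt, Navarro, Olsson and Tiep \cite{BNOT} proved it for the principal blocks of all finite groups. However, Bessenrodt found that $6.A_7$ has non-trivial common blocks for the primes 5 and 7. Olsson records this in \cite{O2}, together with the expectation that counterexamples are rare, and asks for more of them. Later work, such as \cite{BZ}, \cite{NRS} and \cite{NST}, has concentrated on principal blocks. To our knowledge the conjecture has not been proved for any single pair of primes.

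The block theory which we need is in \cite{N}, and the combinatorics of partitions and bar partitions is in \cite{JK} and \cite{Ol}. We use the classification of finite simple groups. Our main result is that the conjecture is true for all but finitely many pairs of primes.

\medskip

\noindent {\bf Theorem 1:} {\it Let $p,q$ be different primes, at least one of which is larger than $47$. Then every common block of every finite group is trivial.}

\medskip

This is a consequence of a structure theorem which holds for all primes. If $N\unlhd H$ and $\theta\in\Irr(N)$, we write $\Irr(H|\theta)$ for the set of irreducible characters of $H$ lying over $\theta$, and similarly for a set of characters of $N$. If $\theta$ is $H$-invariant, its {\it obstruction} is the usual class in $H^2(H/N,\mathbb{C}^\times)$, which is trivial exactly when $\theta$ extends to $H$ (\cite{Is}, Chapter 11). In this paper the following 38 simple groups are called {\it special}: the 26 sporadic groups, the Tits group, and
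$$L_3(4),\ U_4(3),\ U_6(2),\ Sp_6(2),\ O_7(3),\ O_8^+(2),$$
$$Sz(8),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2).$$
The last eleven are included because of their exceptional Schur multipliers.

\medskip

\noindent {\bf Theorem 2:} {\it Let $B$ be a common block of $G$. Then there are subgroups $N\unlhd H\le G$, an $H$-invariant character $\theta\in\Irr(N)$ of defect zero for both primes, and a common block $B_0\subseteq\Irr(H|\theta)$ which induction maps bijectively onto $B$, such that one of the following holds.

\smallskip

{\rm (a)} $H=N$.

{\rm (b)} $\{p,q\}=\{5,7\}$ and $H/N\cong A_7\wr\Gamma$, where $\Gamma\le S_m$ and $m\ge1$. The obstruction of $\theta$ restricts to a class of order $6$ on each of the $m$ factors $A_7$.

{\rm (c)} $p,q\le47$, and $H/N$ has a subnormal subgroup which is a special simple group of order divisible by $pq$.

\smallskip

Conversely, let $N\unlhd H\le G$ and let $\theta\in\Irr(N)$ be $H$-invariant and of defect zero for both primes. If {\rm (a)} or {\rm (b)} holds, then $\Irr(H|\theta)$ is a common block of $H$. If moreover induction maps it injectively into $\Irr(G)$, then its image is a common block of $G$.}

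\medskip

In case (a) the block $B$ is trivial, so Theorem 1 follows. We also get a complete answer for a large class of groups.

\smallskip

\noindent {\bf Corollary 3:} {\it Assume that no special simple group of order divisible by $pq$ is a section of $G$. Then the non-trivial common blocks of $G$ are exactly those obtained from {\rm (b)}. In particular there are none, unless $\{p,q\}=\{5,7\}$ and $A_7$ is a section of $G$.}

\smallskip

Case (b) supplies further counterexamples. Let $\Gamma$ be any subgroup of $S_m$, let $G=H=(6.A_7)\wr\Gamma$, let $N$ be the centre of the base group, and let $\theta=\lambda\times\cdots\times\lambda$ with $\lambda$ faithful. The common block $\Irr(G|\theta)$ contains a character of degree $6^m$, so its defect groups are Sylow subgroups of $G$. Thus every 5-group and every 7-group embeds in a defect group of a common block.

Two natural strengthenings are false. First, ``section'' cannot be replaced by ``composition factor''. By Shapiro's lemma there is an extension $G$ of the permutation module $N=C_6^8$ by $A_8$ in which a faithful character of the last coordinate has inertia quotient $A_7$ and obstruction of order 6. This group has a non-trivial common block. Second, Theorem 1 has no analogue for inclusions of blocks. A Frobenius group whose kernel is a $q$-group and whose complement has order $p$ has only one $q$-block, and this contains the principal $p$-block.

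\medskip

The proof of Theorem 2 leads to a weaker notion than that of a common block. Put $\pi=\{p,q\}$. A {\it $\pi$-block} of $G$ is a minimal non-empty subset of $\Irr(G)$ which is a union of $p$-blocks and also a union of $q$-blocks (compare \cite{Ro}). It is {\it trivial} if it has one element. We call it {\it homogeneous} if any two of its $p$-blocks are conjugate under ${\rm Aut}(G)$, and so are any two of its $q$-blocks.

\medskip

\noindent {\bf Theorem 4:} {\it Let $S$ be a quasi-simple group whose centre is a $\pi'$-group. Suppose that $S$ has a non-trivial homogeneous $\pi$-block lying over a faithful irreducible character of $Z(S)$. Then either $S\cong6.A_7$ and $\pi=\{5,7\}$, or $S/Z(S)$ is a special group of order divisible by $pq$ and $p,q\le47$.}

\medskip

We do not decide whether the second alternative occurs. This is a finite computation with the character tables of the covers of the 38 special groups, and we have not carried it out. If it does not occur, then our proof shows that (c) may be deleted from Theorem 2. None of our results depends on the outcome.

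For groups of Lie type the main step rules out even inclusions of blocks.

\medskip

\noindent {\bf Theorem 5:} {\it Let $\bG$ be a connected reductive group in characteristic $r\notin\pi$, with a Steinberg endomorphism $F$. Let $S=\bG^F/Z_0$, where $Z_0\le Z(\bG)^F$. Then no $p$-block of $S$ of positive defect is contained in a $q$-block.}

\bigskip

We begin with the general tools. Let $R$ be the ring of numbers $a/n$, where $a$ is an algebraic integer and $n$ is an integer prime to $pq$. For $X\subseteq\Irr(G)$ let $e_X$ be the sum of the primitive central idempotents $e_\chi$, $\chi\in X$. The following facts are in \cite{N}, Chapters 3, 5 and 9. They also hold with $p$ and $q$ interchanged.

\smallskip

(B1) $X$ is a union of $p$-blocks if and only if the coefficients of $e_X$ lie in $R[1/q]$.

(B2) If $B$ is a $p$-block and the $p$-parts of $g$ and $h$ are not conjugate, then $\sum_{\chi\in B}\chi(g)\overline{\chi(h)}=0$.

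(B3) $\{\chi\}$ is a $p$-block if and only if $\chi$ has $p$-defect zero, and this holds if and only if $\chi$ vanishes on all $p$-elements other than 1.

(B4) If $N\unlhd G$, the irreducible characters of $N$ lying under the members of a $p$-block of $G$ form the union of one $G$-orbit of $p$-blocks of $N$. In particular a $p$-block lies over a single character of any central $p'$-subgroup.

(B5) The $p$-blocks of a direct product are the products of $p$-blocks of the factors. If $Z\le Z(G)$, the $p$-blocks of $G/Z$ are the non-empty intersections of $\Irr(G/Z)$ with $p$-blocks of $G$.

\medskip

\noindent {\bf Lemma 6:} {\it A non-trivial homogeneous $\pi$-block $Y$ of $G$ contains no character of $p$-defect zero and none of $q$-defect zero. In particular $pq$ divides $|G|$.}

\medskip

\noindent {\bf Proof:} Suppose that $Y$ contains a character of $p$-defect zero. Then every $p$-block in $Y$ has one element, so all characters in $Y$ are conjugate under ${\rm Aut}(G)$. Let $b\subseteq Y$ be a $q$-block. Put $c_\chi=\sum_z\chi(z)$, where $z$ runs through the $q$-elements other than 1. Both $c_\chi$ and $\chi(1)$ are independent of $\chi\in b$. By (B2) we have $\sum_{\chi\in b}\chi(1)c_\chi=0$, and so $c_\chi=0$. Using (B2) again,
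$$0=\sum_{\chi\in b}|c_\chi|^2=\sum_z|G:C_G(z)|\sum_{\chi\in b}|\chi(z)|^2 .$$
By (B3) the block $b$ has one element. It is then also a $p$-block, so $Y=b$ is trivial, a contradiction. \qed

\medskip

The next two lemmas are versions of the Fong--Reynolds reduction and of the reduction of Fong and K\"ulshammer--Puig \cite{KP}. We include proofs, because we need a single correspondence which works for both primes.

\medskip

\noindent {\bf Lemma 7:} {\it Let $b$ be a $p$-block of $H\le G$ which induction maps injectively into $\Irr(G)$. Then the image is a $p$-block of $G$.}

\medskip

\noindent {\bf Proof:} Let $\psi\in b$ and $\chi=\psi^G$. The formula for induced characters gives $e_\chi=\sum_tt^{-1}e_\psi t$, where $t$ runs through a right transversal of $H$. Summing over $b$ and using (B1), we see that the image is a union of $p$-blocks. The same formula shows that the central character of $\chi$ takes the same value on the sum of a class $K$ as that of $\psi$ takes on the sum of $K\cap H$. Hence the image lies in one $p$-block. \qed

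\medskip

\noindent {\bf Lemma 8:} {\it Let $N\unlhd H$, and let $\theta\in\Irr(N)$ be $H$-invariant and of defect zero for both primes. There are a group $H^*$, a central $\pi'$-subgroup $Z$ with $H^*/Z=H/N$, and a faithful $\lambda\in\Irr(Z)$ with the same obstruction as $\theta$, which have the following property. For each normal subgroup $M/N=M^*/Z$ there is a bijection $\Irr(M|\theta)\to\Irr(M^*|\lambda)$ taking $p$-blocks to $p$-blocks and $q$-blocks to $q$-blocks. These bijections preserve the relation of lying over.}

\medskip

\noindent {\bf Proof:} Let $U/N$ be a Sylow $p$-subgroup of $H/N$. By \cite{N}, Theorem 9.17, some $p$-block of $U$ over $\theta$ has a defect group of order $|U:N|$. A character $\chi$ of height zero in it has $\chi(1)_p=\theta(1)_p$. As $\chi(1)/\theta(1)$ divides $|U:N|$, the character $\chi$ extends $\theta$. The same holds for $q$. Therefore the order $k$ of the obstruction is prime to $pq$.

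Every finitely generated ideal of $R$ is principal, since this is so for the ring of all algebraic integers. Thus $\theta$ is afforded by a representation $\rho:N\to GL_d(R)$. It induces an isomorphism $RNe_\theta\to\Mat_d(R)$. Indeed the inverse image of a matrix $A$ is
$$\frac{d}{|N|}\sum_{n\in N}{\rm tr}(A\rho(n^{-1}))\,n,$$
and $d/|N|\in R$.

For $h\in H$ there is an invertible matrix $P$ with algebraic entries such that $P\rho(n)P^{-1}=\rho(hnh^{-1})$ for all $n\in N$. Scale it so that its entries generate $R$ as an $R$-module. Then $P\,\Mat_d(R)=\Mat_d(R)P$ is a two-sided ideal containing $P$, so it is all of $\Mat_d(R)$, and $P\in GL_d(R)$. The usual construction (\cite{Is}, Theorem 11.2) therefore extends $\rho$ to a projective representation $\hat\rho:H\to GL_d(R)$ whose factor set $\alpha$ is a cocycle of $H/N$ with values in $R^\times$.

The groups $R^\times$ and $\mathbb{C}^\times$ are divisible and have the same torsion subgroup, so $H^2(H/N,R^\times)=H^2(H/N,\mathbb{C}^\times)$. After rescaling by units of $R$ we may therefore assume that $\alpha$ takes its values in the group $Z$ of $k$-th roots of unity. Let $H^*$ be the central extension of $H/N$ by $Z$ defined by $\alpha^{-1}$, and let $\lambda$ be the inclusion of $Z$ in $\mathbb{C}^\times$. The obstruction of $\lambda$ is the class of $\alpha$. The algebra $RH^*e_\lambda$ has an $R$-basis $u_x$, $x\in H/N$, with $u_xu_y=\alpha(x,y)^{-1}u_{xy}$. The algebra homomorphism
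$$RHe_\theta\to\Mat_d(R)\otimes_RRH^*e_\lambda,\qquad he_\theta\mapsto\hat\rho(h)\otimes u_{hN},$$
maps each summand $RNe_\theta h$ bijectively onto $\Mat_d(R)\otimes u_{hN}$. So it is an isomorphism, and it restricts to an isomorphism $RMe_\theta\to\Mat_d(R)\otimes_RRM^*e_\lambda$.

Extend scalars to $\mathbb{C}$ and define $\chi\mapsto\chi^*$ by $e_\chi\mapsto1\otimes e_{\chi^*}$. By (B1) this respects the blocks for both primes. Finally $\chi$ lies over $\psi$ if and only if $e_\chi e_\psi\neq0$, and this condition is preserved. \qed

\medskip

We also need Bessenrodt's example. A block with a defect group of prime order $\ell$ has $e+(\ell-1)/e$ characters for some divisor $e$ of $\ell-1$. Hence

\smallskip

(B6) a block with a defect group of order 5 or 7 has at least four characters.

\smallskip

\noindent Over a faithful character of its centre, $6.A_7$ has five irreducible characters, of degrees $6,6,24,24,36$ (\cite{At}). None has defect zero for 5 or 7, so by (B6) they form a common block.

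We can now deduce Theorem 2 from Theorem 4.

\medskip

\noindent {\bf Proof of Theorem 2:} Consider all $(H,N,\theta,B_0)$ as in the theorem, without requiring (a), (b) or (c). One of them is $(G,1,1,B)$. Choose one with $|H:N|$ minimal, and assume that $H\ne N$.

{\it Step 1:} Let $N<M\unlhd H$. We show that the set $X$ of irreducible characters of $M$ under $B_0$ is a single non-trivial $\pi$-block.

By (B4), $X$ is the union of one $H$-orbit of $p$-blocks and is also a union of $q$-blocks. So it is the union of one $H$-orbit of $\pi$-blocks. Let $Y$ be one of these and let $T$ be its stabilizer in $H$. Any element of $H$ which takes a member of $Y$ to a member of $Y$ lies in $T$. By the Clifford correspondence, induction is therefore a bijection $\Irr(T|Y)\to\Irr(H|X)$. The set $\Irr(T|Y)$ is a union of blocks for each prime, by (B4). Lemma 7 now shows that the inverse image of $B_0$ is a common block of $T$. It lies over $\theta$, so minimality gives $T=H$ and $X=Y$. If $X=\{\psi\}$, then $\psi$ is $H$-invariant and has defect zero for both primes, and $(H,M,\psi,B_0)$ contradicts minimality.

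{\it Step 2:} Apply Lemma 8, and let $B^*$ be the common block of $H^*$ corresponding to $B_0$. Let $M^*/Z$ be a minimal normal subgroup of $H^*/Z$. By Step 1 the characters of $M^*$ under $B^*$ form a non-trivial $\pi$-block $Y$. By (B4), $H^*$ permutes the $p$-blocks in $Y$ transitively, and also the $q$-blocks. Thus $Y$ is homogeneous. By Lemma 6, $pq$ divides $|M^*/Z|$, so $M^*/Z$ is not abelian.

Therefore $M^*$ is a central product $ZS_1\cdots S_j$ of $Z$ and quasi-simple groups $S_i$, which are permuted transitively by $H^*$, with $Z(S_i)=S_i\cap Z$. It is a quotient of $Z\times S_1\times\cdots\times S_j$ by a central $\pi'$-subgroup. By (B4) and (B5) we may write
$$Y=\{\lambda\}\times Y_1\times\cdots\times Y_j,$$
where $Y_i$ is a $\pi$-block of $S_i$. Since $H^*$ stabilizes $Y$, it permutes the $Y_i$, and so they are all non-trivial.

Let $b_1,b_1'\subseteq Y_1$ be $p$-blocks, and choose $p$-blocks $b_i\subseteq Y_i$ for $i\ge2$. The $p$-blocks of $M^*$ given by $(b_1,b_2,\ldots,b_j)$ and $(b_1',b_2,\ldots,b_j)$ are conjugate in $H^*$. Hence the multiset of isomorphism types of the pairs $(S_i,b_i)$ is unchanged when $b_1$ is replaced by $b_1'$. It follows that an automorphism of $S_1$ takes $b_1$ to $b_1'$. The same argument applies to $q$ and to every index. Thus each $Y_i$ is homogeneous, and Theorem 4 applies to $S_i$.

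{\it Step 3:} If some simple factor of the socle of $H^*/Z$ is special, we have (c). Otherwise $\pi=\{5,7\}$, the socle is $A_7^m$, and the corresponding quasi-simple groups $S_1,\ldots,S_m$ are isomorphic to $6.A_7$. The group $H^*/Z$ acts faithfully on its socle. An element of $H^*$ which normalizes $S_i$ centralizes $Z(S_i)$. The outer automorphisms of $6.A_7$ invert the centre (\cite{At}), so this element induces an inner automorphism of $S_i$.

In each orbit of factors, identify all factors with a chosen one by means of fixed conjugating elements of $H^*$. With these identifications $H^*/Z$ lies in the subgroup $A_7\wr S_m$ of ${\rm Aut}(A_7^m)$. It contains the base group, so it equals $A_7\wr\Gamma$ for some $\Gamma\le S_m$. Since $S_i$ is perfect and $\lambda$ is faithful, the obstruction has order $|Z(S_i)|=6$ on the $i$-th factor. This is (b).

{\it Step 4:} We prove the converse. By Lemma 7 it is enough to show that $\Irr(H|\theta)$ is a common block. This is clear in case (a). In case (b) apply Lemma 8, and let $E$ be the inverse image in $H^*$ of the base group. The condition on the obstruction says that $E=ZS_1\cdots S_m$ with $S_i\cong6.A_7$. By Bessenrodt's example and (B5), $\Irr(E|\lambda)$ is a common block of $E$.

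This block contains a character of degree $6^m$, so a Sylow $p$-subgroup $P$ of $E$ is a defect group. An element of $H^*$ which centralizes $P$ normalizes every $S_i$, and hence lies in $E$. Therefore exactly one $p$-block of $H^*$ covers $\Irr(E|\lambda)$ (\cite{N}, 9.19, 9.20 and 9.26). The same holds for $q$. So $\Irr(H^*|\lambda)$ is a common block, and hence so is $\Irr(H|\theta)$. \qed

\bigskip

Next we consider {\it groups of Lie type}. Let $\bG$ be connected reductive in characteristic $r$, with a Steinberg endomorphism $F$. Every $\chi\in\Irr(\bG^F)$ occurs in a Deligne--Lusztig character $R_\bT^\bG(\varphi)$, where $\bT$ is an $F$-stable maximal torus and $\varphi\in\Irr(\bT^F)$. The order of $\varphi$ depends only on $\chi$, since it is the order of the semisimple element labelling the Lusztig series of $\chi$. We denote it by $o(\chi)$. We use the following known results.

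\smallskip

(L1) Every constituent of $R_\bT^\bG(\varphi)$ lies over the restriction of $\varphi$ to $Z(\bG)^F$.

(L2) Let $\ell\ne r$ be a prime. The $\ell'$-part of $o(\chi)$ is constant on each $\ell$-block (Brou\'e and Michel \cite{BM}). Each $\ell$-block contains a character with $o(\chi)$ prime to $\ell$ (Hiss). For both statements see \cite{CE}, Theorem 9.12, and \cite{KM}, Section 2.

(L3) For semisimple $u\in\bG^F$ there are rational numbers $c_\bT$ such that
$$\chi(u)=\sum_{\bT\ni u}c_\bT\sum_{\varphi\in\Irr(\bT^F)}\varphi(u)\,\langle\chi,R_\bT^\bG(\varphi)\rangle$$
for all $\chi\in\Irr(\bG^F)$ (\cite{DL}, 7.6).

(L4) The function $\sum_\varphi R_\bT^\bG(\varphi)$ vanishes outside the unipotent elements. This is immediate from the character formula (\cite{DL}, 4.2).

\medskip

\noindent {\bf Proof of Theorem 5:} We regard characters of $S$ as characters of $\bG^F$. By (B5) and (L2), the $p$-part of $o(\chi)$ is constant on each $q$-block of $S$. So it is enough to prove:

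\smallskip

$(*)$ If the $p$-part of $o(\chi)$ is constant on a $p$-block $b$ of $S$, then $b$ has defect zero.

\smallskip

By (L2), the $p$-block of $\bG^F$ containing $b$ has a member $\chi_0$ with $o(\chi_0)$ prime to $p$. The kernel of $\chi_0$ contains the $p$-part of $Z_0$ by (L1), and the $p'$-part of $Z_0$ by (B4). Thus $\chi_0\in b$ by (B5). It follows that $o(\chi)$ is prime to $p$ for all $\chi\in b$.

Let $\bar u\ne1$ be a $p$-element of $S$, and lift it to a $p$-element $u$ of $\bG^F$. It is semisimple, as $p\neq r$. For $\chi\in b$ we have $\varphi(u)=1$ in every non-zero term of (L3). Hence
$$\chi(u)=\Big\langle\chi,\ \sum_{\bT\ni u}c_\bT\sum_\varphi R_\bT^\bG(\varphi)\Big\rangle=\sum_va_v\chi(v)\qquad(\chi\in b).$$
Here $v$ runs through the unipotent elements, by (L4), and the numbers $a_v$ do not depend on $\chi$. The image $\bar v$ of $v$ in $S$ is $p$-regular. Applying (B2) in $S$ we get
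$$\sum_{\chi\in b}|\chi(\bar u)|^2=\sum_va_v\sum_{\chi\in b}\chi(\bar v)\overline{\chi(\bar u)}=0.$$
By (B3), $b$ has defect zero. \qed

\bigskip

For the {\it alternating groups} we need cores. Two characters of $S_n$ are in the same $p$-block if and only if their partitions have the same $p$-core. The members of a $p$-block of weight $w$ are parametrized by their $p$-quotients, which are $p$-tuples of partitions of total size $w$ (\cite{JK}, 2.7 and 6.1). A block of $A_n$ may be covered by two blocks of $S_n$, so we have to exclude inclusion in a union of two blocks. Inclusion in a single block is the subject of \cite{OS}. The relation between $q$-quotients and $p$-cores which we use is known; see for instance \cite{TX}.

In the next two proofs we calculate in $\mathbb{Z}[x]/(x^p-1)$ and put $y=x^q$. Multiplication by $y-1$ annihilates only the integer multiples of $1+x+\cdots+x^{p-1}$. It is therefore injective on the set of elements with a given sum of coefficients.

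\medskip

\noindent {\bf Lemma 9:} {\it Let $p$ be odd. A $q$-block of $S_n$ of weight $v\ge2$ meets at least three $p$-blocks.}

\medskip

\noindent {\bf Proof:} Display the $q$-core on the $q$-abacus, with at least $v$ beads on each runner. Choose two runners, and let $c_1,c_2$ be the positions of their last beads. Define $a,b\in\mathbb{Z}/p\mathbb{Z}$ by $x^{c_1}=y^a$ and $x^{c_2}=y^b$. A pair $(\mu,\nu)$ of partitions of total size $v$ gives a member of the block: move the $i$-th bead from the end $\mu_i$ steps on the first runner and $\nu_i$ steps on the second.

For $\beta$-sets $X$ of a fixed size, the sum $\sum_{m\in X}x^m$ and the $p$-core determine each other. The step belonging to the node $(i,j)$ of $\mu$ adds $(y-1)y^{a+j-i}$ to this sum. Call $a+j-i$ the {\it residue} of the node, and use $b$ in the same way for $\nu$. Then two pairs give the same $p$-core if and only if they have the same multiset of residues. We must find three different multisets.

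Suppose first that $p\nmid v$. A hook partition of $v$ on the first runner has residues $k,k+1,\ldots,k+v-1$, where $k$ may be any of $a,a-1,\ldots,a-v+1$. The sum of these residues determines $k$. If $v\ge3$, take $k=a,a-1,a-2$. If $v=2$, the two runners allow $k=a,a-1,b,b-1$. These are at least three values unless $a=b$. In that case the pair $((1),(1))$ gives the third multiset $\{a,a\}$.

Suppose now that $p\mid v$. After interchanging the runners if necessary, we have $b\ne a-1$. Let $U$ be the multiset containing each residue $v/p$ times. The pairs
$$((v),\emptyset),\qquad((v-1),(1)),\qquad((1),(1^{v-1}))$$
give the multisets
$$U,\qquad U-\{a-1\}+\{b\},\qquad U-\{b+1\}+\{a\}.$$
The last two differ from $U$. They could be equal only if $a=b$ and $a-1=b+1$, which is impossible as $p$ is odd. \qed

\medskip

For example, let $p=3$, $q=2$ and $v=3$, and take the $\beta$-set $\{0,1,\ldots,5\}$ of the empty core. With $c_1=5$ and $c_2=4$ we have $a=1$ and $b=2$, and the three pairs give:

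{\scriptsize
\begin{center}
\begin{tabular}{c c c c c}
Pair & Residues & $\beta$-set & Partition & 3-core\\
\hline
\hline
$((3),\emptyset)$ & $0,1,2$ & $\{0,1,2,3,4,11\}$ & $(6)$ & $\emptyset$\\
$((2),(1))$ & $1,2,2$ & $\{0,1,2,3,6,9\}$ & $(4,2)$ & $(4,2)$\\
$((1),(1^2))$ & $1,1,2$ & $\{0,1,3,4,6,7\}$ & $(2^2,1^2)$ & $(2^2,1^2)$
\end{tabular}
\end{center}
}

\medskip

The spin characters of a double cover of $S_n$ are labelled by {\it bar partitions}. For odd $p$, a spin $p$-block of positive defect consists of all spin characters whose labels have a given $\bar p$-core and weight $w\ge1$ (\cite{Ca}, \cite{H1}). In particular it is stable under multiplication by the sign character. Its labels are parametrized by tuples of total size $w$, made of one bar partition and $(p-1)/2$ partitions (\cite{Ol}, Section 4). So there are at least $(p+1)/2$ labels, and exactly this many if $w=1$. Inclusions of spin blocks are studied in \cite{BO}. We give a direct proof of the part we need.

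\medskip

\noindent {\bf Lemma 10:} {\it Let $p>q\ge3$. The bar partitions with a given $\bar q$-core $\tau$ and a given weight $v\ge2$ do not all have the same $\bar p$-core.}

\medskip

\noindent {\bf Proof:} Write $[m]=x^m-x^{-m}$, and for a bar partition $\mu$ let $f(\mu)=\sum_i[\mu_i]$. Removing a $p$-bar does not change $f$. Suppose that $f$ is constant on the bar partitions in question.

We use one doubly infinite runner, with positions $m\equiv1\pmod q$. A position $m>0$ carries a bead if $m$ is a part, and a position $m<0$ carries a bead if $-m$ is not a part. For $\tau$ the beads are at $c,c-q,c-2q,\ldots$ for some $c$, and no part is divisible by $q$. Moving a bead from $m$ to an empty position $m+q$ adds a $q$-bar. Whatever the signs of $m$ and $m+q$, it changes $f$ by
$$[m+q]-[m]=(y-1)(x^m+x^{-m-q}).$$
Adding a new part $q$ also adds a $q$-bar, and changes $f$ by $[q]=(y-1)(1+x^{-q})$. The two changes are equal only if $m\equiv0$ or $m\equiv-q\pmod p$.

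Move the last bead of $\tau$ by $v-1$ steps. We can then reach weight $v$ either by adding the part $q$ or by moving the bead at $c-q$. Alternatively, move each of the last $v-1$ beads of $\tau$ one step. We can then either add the part $q$ or move the bead at $c+q$. So both $c-q$ and $c+q$ are congruent to $0$ or $-q$. Their difference $2q$ is then congruent to $0$ or $\pm q$ modulo $p$. This is impossible, since $p>q\ge3$. \qed

\medskip

For $p=5$, $q=3$, $v=2$ and $\tau=\emptyset$, the proof compares $(3,2,1)$ first with $(5,1)$ and then with $(4,2)$. The first two have $\bar5$-core $(1)$, while $(4,2)$ is itself a $\bar5$-core. So the second comparison is needed.

\medskip

\noindent {\bf Proof of Theorem 4:} Let $Y$ be the $\pi$-block and let $\lambda\in\Irr(Z(S))$ lie under it. By Lemma 6, all $p$-blocks and $q$-blocks in $Y$ have positive defect, and $pq$ divides $|S/Z(S)|$. By the classification of finite simple groups and their Schur multipliers (\cite{GLS}, Section 6.1), one of the following holds.

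\smallskip

(i) $S=\bG^F/Z_0$, where $\bG$ is simple and simply connected, $\bG^F$ is perfect and $Z_0$ is central.

(ii) $S$ is $A_n$ or $2.A_n$ with $n\ge7$.

(iii) $S$ is $3.A_6$, $6.A_6$, $3.A_7$ or $6.A_7$.

(iv) $S/Z(S)$ is special.

\smallskip

\noindent Here the simple groups $A_5$, $L_3(2)$, $A_6$, $L_4(2)$, $U_4(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as $L_2(5)$, $L_2(7)$, $L_2(9)$, $A_8$, $PSp_4(3)$, $U_3(3)$ and $L_2(8)$ respectively.

{\it Step 1:} Consider (i), and let $r$ be the characteristic. By symmetry we may assume that $q\ne r$. Every automorphism of $S$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ (\cite{GLS}, Section 2.5). Such an endomorphism permutes the pairs $(\bT,\varphi)$ and the characters $R_\bT^\bG(\varphi)$ compatibly (\cite{DM}, 13.22), so it preserves $o(\chi)$. As $Y$ is homogeneous, (L2) gives:

\smallskip

$(**)$ The $q'$-part of $o(\chi)$ is constant on $Y$.

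\smallskip

\noindent If $p\ne r$, this contradicts the statement $(*)$ in the proof of Theorem 5. So $p=r$.

{\it Step 2:} For the defining prime, the Steinberg character forms one block of $\bG^F$, and two other irreducible characters are in the same block if and only if they lie over the same character of the centre (\cite{H2}, 8.5). If $\lambda=1$, then $S$ is simple and $Y$ consists of all its irreducible characters except the Steinberg character. That character then forms a $q$-block. This is impossible, because its degree is a power of $p$ and $q$ divides $|S|$.

So $\lambda\ne1$. Regard $\lambda$ as a character of $Z(\bG^F)=Z(\bG)^F$, and let $z>1$ be the order of this group. Then $Y=\Irr(\bG^F|\lambda)$. By (L1) and $(**)$, the orders of all extensions $\varphi$ of $\lambda$ to maximal tori $\bT^F$ have the same $q'$-part.

Let $h$ be the size of the field of definition. Suppose that $\bG^F=Sp_{2n}(h)$ with $n\ge1$. Then $h$ is odd and $|Z(S)|=2$, so $q\ne2$. There are cyclic maximal tori of orders $h^n-1$ and $h^n+1$. An extension of $\lambda$ to one of these is faithful on its Sylow 2-subgroup. But $h^n-1$ and $h^n+1$ have different 2-parts, a contradiction.

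In the other cases we find two primes which divide $|\bG^F|$ but not $pz$. One of them, say $\ell$, is different from $q$. It divides $|\bT^F|$ for some $\bT$, and as $\ell\nmid z$, the character $\lambda$ has extensions to $\bT^F$ of order prime to $\ell$ and of order divisible by $\ell$. This is again a contradiction.

If $\bG^F$ is $SL_3(h)$ or $SU_3(h)$, put $\varepsilon=1$ or $-1$ respectively. Then $z=3$, $h\equiv\varepsilon\pmod3$ and $h\ge4$. The numbers $h+\varepsilon$ and $(h^2+\varepsilon h+1)/3$ divide $|\bG^F|$. They are larger than 1, and prime to each other and to $3p$. This gives the two primes.

There remain $SL_n(h)$ and $SU_n(h)$ with $n\ge4$, and the types $B_n$ with $n\ge3$, $D_n$ and ${}^2D_n$ with $n\ge4$, $E_6$, ${}^2E_6$ and $E_7$. Every prime divisor of $z$ divides $h^2-1$. By the order formulas, $|\bG^F|$ is divisible by $h^2+1$, and by $h^2+\varepsilon h+1$ for a sign $\varepsilon$ with $(h,\varepsilon)\ne(2,-1)$. Indeed we may take $\varepsilon=-1$ for $SU_n(h)$ with $h>2$, and $\varepsilon=1$ otherwise. (For $SU_n(2)$, the condition $z>1$ forces $n\ge6$.) The two numbers are coprime. The first has an odd prime divisor. The second is larger than 3 and not divisible by 9, so it has a prime divisor other than 3. Neither of these primes divides $h(h^2-1)$. Thus (i) does not occur.

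{\it Step 3:} Consider (ii), and assume now that $p>q$. Let $\hat S$ be $S_n$ or a double cover of $S_n$, containing $S$ with index 2. It induces all automorphisms of $S$. The union $X$ of the $\hat S$-conjugates of $Y$ is therefore the union of one $\hat S$-orbit of $p$-blocks. Let $B$ be a $p$-block of $\hat S$ over $X$. By (B4) each $\psi\in X$ lies under some $\chi\in B$, and the only irreducible characters over $\psi$ are $\chi$ and $\chi\cdot{\rm sgn}$. Arguing in the same way with a $q$-block $C$ over $X$, we obtain
$$B\cup(B\cdot{\rm sgn})=\Irr(\hat S|X)=C\cup(C\cdot{\rm sgn}).$$
Both $B$ and $C$ have positive defect, since a character of defect zero lies only over characters of defect zero.

Suppose that $\hat S=S_n$. Then $C$ meets at most two $p$-blocks, so it has weight 1 by Lemma 9. Thus $\Irr(\hat S|X)$ has $q$ or $2q$ elements. A $p$-block of weight at least 2 has at least $2p$ elements, given by the quotients with a single row or a single column. So $B$ has weight 1, and $\Irr(\hat S|X)$ has $p$ or $2p$ elements. But $p$ does not divide $2q$.

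Suppose that $\hat S$ is a double cover. Then $p$ and $q$ are odd, and $B$ and $C$ are spin blocks. They are stable under multiplication by ${\rm sgn}$, so $B=C$. By Lemma 10, $C$ has weight 1. It thus has $(q+1)/2$ labels, while $B$ has at least $(p+1)/2$. So (ii) does not occur.

{\it Step 4:} Consider (iii). The group $6.A_6$ is excluded, since 5 is the only prime divisor of $|A_6|$ which is prime to 6. For $6.A_7$ we get $\pi=\{5,7\}$, as claimed. For the other two groups the degrees of the characters over $\lambda$ are as follows (\cite{At}).

{\scriptsize
\begin{center}
\begin{tabular}{l l l}
Group & Primes in $\pi$ are among & Degrees\\
\hline
\hline
$3.A_6$ & $2,5$ & $3,3,6,9,15$\\
$3.A_7$ & $2,5,7$ & $6,15,15,21,21,24,24$
\end{tabular}
\end{center}
}

\noindent In both cases $|Y|\ge4$ by (B6). In $3.A_7$ the characters of degrees $24$, $15$ and $21$ have defect zero for $2$, $5$ and $7$ respectively. For each choice of $\pi$ this leaves only three characters for $Y$. In $3.A_6$ the set $Y$ would consist of the four characters of degree prime to 5. The character of degree 15 would then form a 2-block, although it does not have 2-defect zero.

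{\it Step 5:} In case (iv) it remains to show that $p,q\le47$. Suppose that $p>47$. By \cite{At}, either $S/Z(S)$ is the Lyons group and $p=67$, or it is the Monster and $p$ is 59 or 71. These groups have trivial Schur multiplier and no outer automorphisms. So $S$ is simple and $Y$ is a common block. A Sylow $p$-subgroup has order $p$ and is self-centralizing. By Brauer's first main theorem, the principal block is the only $p$-block of positive defect. Hence $Y$ is the principal block for both primes. By the main theorem of \cite{BNOT}, this is possible only if neither prime divides $|S|$, a contradiction. \qed

\vspace{3ex}

\end{document}
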